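\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Monge-Amp\`ere exhaustions with analytic singularities]
{Normal forms and moduli of Monge-Amp\`ere exhaustions with analytic singularities}
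\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrizio and Spiro constructed normal forms for complex manifolds with a bounded Monge-Amp\`ere exhaustion $\tau$ that is comparable to $|z|^2$ at its center and smooth on the blow up of the center. We show that the second hypothesis follows from the first, and that the first can be relaxed to $\log\tau=c\log\sum|f_j|^2+O(1)$, with arbitrary holomorphic germs $f_j$. Under this assumption alone, even on a normal complex space, the Reeb flow of the level sets is periodic and a power of $\tau$ is smooth on an orbifold blow up. On a manifold this is always a weighted blow up, and there is an essentially unique normal form on the unit ball with a weighted circle action. The assumption is also necessary for these conclusions. The corresponding moduli space is determined, and applications to Green functions and to weighted circular domains are given.
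\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the bounded Monge-Amp\`ere exhaustions that have an analytic singularity. A Monge-Amp\`ere exhaustion of a complex manifold $M$ of dimension $n\geq2$ is a continuous proper function $\tau:M\to[0,1)$ that vanishes at a single point $x_o$, the center, and that elsewhere is smooth, strictly plurisubharmonic and satisfies $dd^c\log\tau\geq0$ and $(dd^c\log\tau)^n=0$. The pair $(M,\tau)$ is a bounded manifold of circular type (\cite{Pt}) if moreover
\begin{itemize}
\item[a)] $\log\tau=\log|z|^2+O(1)$ in coordinates centered at $x_o$;
\item[b)] $\tau$ is smooth on the blow up of $M$ at $x_o$.
\end{itemize}
Extending constructions of Lempert and of Bland and Duchamp (\cite{Le,BD}), Patrizio and Spiro proved that such a manifold has an essentially unique normal form (\cite{PS}, Thm.~4.4). It is the unit ball $B^n$, with exhaustion $|z|^2$ and with a complex structure that differs from the standard one only on the contact distributions of the spheres.

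Regularity on a blow up remains a hypothesis in the later developments. It is assumed in \cite{PS1}. In \cite{PS2} normal forms are obtained for exhaustions of class $C^{k,\alpha}$, $k\geq4$, on the blow up. The Monge-Amp\`ere spaces of \cite{KPS} may be singular, but by definition their exhaustions come from smooth ones on a modification. Weighted circular domains occur in \cite{KP}, for unbounded exhaustions with holomorphic foliation.

We drop b) and replace a) by the assumption that $\tau$ has an {\it analytic singularity}, that is, $\log\tau=c\log\sum|f_j|^2+O(1)$ for some $c>0$ and some holomorphic germs $f_j$ at $x_o$. Nothing is required of the derivatives of the bounded term as one approaches $x_o$. Our main result is the following (Thms.~\ref{regularity} and \ref{main}).

\smallskip
{\it If $\tau$ has an analytic singularity, there are coprime positive integers $a_1,\dots,a_n$ and coordinates at $x_o$ in which a suitable power of $\tau$ is comparable to $\sum|z_j|^{2/a_j}$. This power is smooth on the corresponding weighted blow up, and $M$ has an essentially unique normal form on $B^n$, whose Monge-Amp\`ere leaves are the punctured discs $\zeta\mapsto(\zeta^{a_1}z_1,\dots,\zeta^{a_n}z_n)$.}
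\smallskip

When a) holds, all the weights are $1$. Thus {\it a) implies b)}, and the theorem of \cite{PS} is true without b). In particular, a domain whose pluricomplex Green function is smooth and non-degenerate off the pole is of circular type. This last implication is mentioned in the introduction of \cite{PS2}, but we know of no earlier proof of the regularity on the blow up that it requires.

The hypothesis cannot be weakened. Indeed, {\it on any normal complex space, a Monge-Amp\`ere exhaustion has an analytic singularity if and only if the Reeb flow of its level sets is periodic} (Thm.~\ref{periodic} and Prop.~\ref{converse}), and there are exhaustions of $B^n$ with non-periodic flow. We also identify the moduli space with a space of deformations of weighted circular domains, modulo a finite dimensional group (Thm.~\ref{moduli}).

There are two new steps. The first is to prove that the leaves close up, since a priori they are only immersed half-planes. It is classical that the transverse complex structure varies holomorphically along the leaves (see \cite{BB,Bu,LS,BD,PS}). By the Schwarz lemma, lengths at the level $\log\tau=2s$ are therefore distorted by at most $|s|^{1/2}$. On the other hand, we deduce from a regularity theorem of Berman \cite{Be} that most leaves fail to close up at that level by only $O(|s|^{-1})$. Letting $s\to-\infty$, they close up exactly.

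The second step is to prove that the resulting orbifold blow up of a smooth point is a weighted blow up. We use derivations of negative degree, a tool familiar from the characterizations of projective space by Mori and Sumihiro and by Wahl (\cite{MS,Wa}). The analogous question for contractions of smooth Deligne-Mumford stacks is treated in \cite{GK} for surfaces and for representable morphisms, and a related problem at infinity is studied in \cite{LZ}. After these two steps, the passage to the ball is by Moser's method, as in \cite{PS}.

Preliminaries are collected in \S2 and periodicity is proved in \S3. In \S4 we construct the blow up and the circular representation. Normal forms are the subject of \S5 and moduli of \S6, while \S7 contains applications and an example.

\section{Preliminaries}

\subsection{Notation and first definitions}
Throughout, $n\geq2$, $\Delta$ is the unit disc, $\bH=\{\operatorname{Re}w<0\}\subset\bC$, and $J_o$ is the standard complex structure of $\bC^n$. We set $d^cf=-df\circ J$, so that $dd^c=2i\partial\bar\partial$. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$ for some $C>0$. Smoothness on an orbifold means smoothness in its uniformizing charts.

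\begin{definition}
Let $X$ be a connected normal complex space of dimension $n$, and $x_o$ a point such that $X^*=X\setminus\{x_o\}$ is smooth. A {\it Monge-Amp\`ere exhaustion with center $x_o$} is a continuous proper function $\tau:X\to[0,1)$, with $\tau^{-1}(0)=\{x_o\}$, which is smooth on $X^*$ and satisfies there
$$dd^c\tau>0,\qquad dd^c\log\tau\geq0,\qquad(dd^c\log\tau)^n=0.$$
It has an {\it analytic singularity} if $\tau\asymp(\sum|f_j|^2)^c$ near $x_o$, for some $c>0$ and finitely many $f_j\in\cO_{X,x_o}$.
\end{definition}

Such an $X$ is Stein (\cite{Na}). We always put
$$u=\tfrac12\log\tau,\qquad\theta=d^cu,\qquad\omega=dd^cu,\qquad\gamma=\omega+du\wedge\theta.$$
Since $dd^c\tau=2\tau(\omega+2\,du\wedge\theta)$, the three conditions say that $\omega\geq0$, $\omega^n=0$ and $\gamma>0$. Hence every positive power of $\tau$ is again a Monge-Amp\`ere exhaustion.

\subsection{The Monge-Amp\`ere foliation and its Reeb flow}\label{flow}
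The following facts are standard (see \cite{BK,Bu}). The kernel $\cZ$ of $\omega$ is a field of complex lines, complementary to $\cH=\ker du\cap\ker\theta$. Let $Z$ be the section of $\cZ$ with $du(Z)=1$ and $\theta(Z)=0$, and let $R=JZ$. Then $du(R)=0$ and $\theta(R)=1$. By Cartan's formula $Z$ and $R$ preserve $du$ and $\theta$. Since these forms determine both fields, $[Z,R]=0$.

The function $u:X^*\to(-\infty,0)$ is proper. So the flow of $Z$ gives an identification
$$X^*=S\times(-\infty,0),\qquad u(p,s)=s,\qquad Z=\partial/\partial s,$$
where $S=\{u=-1\}$. The manifold $S$ is compact, and it is connected because $X$ is normal and connected. The form $\theta$ is the pull back of a contact form on $S$ whose Reeb field is $R$. We denote its flow by $\rho_t$ and call it the {\it Reeb flow} of $\tau$. The leaves of $\cZ$ are parameterized by the holomorphic maps
$$\ell_p:\bH\to X^*,\qquad\ell_p(s+it)=(\rho_t(p),s).$$
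The restriction of $J$ to $\cH$ is a family $J_s$, $s<0$, of $d\theta$-compatible complex structures on $\cD=\ker\theta\subset TS$. The Riemannian metric of $\gamma$ is
$$ds^2+g_s,\qquad g_s=\theta^2+d\theta(\cdot,J_s\cdot).$$

\subsection{A Schwarz lemma along the leaves}
Let $J_*$ and $J'$ be compatible complex structures on a symplectic vector space, with metrics $g_*$ and $g'$. The $(0,1)$-space of $J'$ is the graph of a map $\phi$ from the $(0,1)$-space to the $(1,0)$-space of $J_*$, called the {\it deformation tensor} of $J'$. The maps that arise in this way are the symmetric ones with operator norm $\|\phi\|<1$. Evaluating both metrics on the real part of $Y+\phi Y$ gives
\begin{equation}\label{distortion}
g_*\leq\frac{1+\|\phi\|}{1-\|\phi\|}\,g'.
\end{equation}

\begin{lem}\label{schwarz}
For each $p\in S$, the deformation tensor of $(\rho_t^*J_s)_p$ relative to any fixed compatible structure on $\cD_p$ is holomorphic in $w=s+it\in\bH$. Moreover,
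$$g_{-1}\leq|s|\,g_s\qquad\text{for all }s\leq-1.$$
\end{lem}

\begin{proof}
The flows of $Z$ and $R$ preserve $\cH$ and trivialize $\ell_p^*\cH$ as $\bH\times\cD_p$. In this trivialization $J$ becomes $(\rho_t^*J_s)_p$, and the Lie derivative along $Z+iR$ becomes $2\,\partial/\partial\bar w$. The field $Z+iR$ is of type $(0,1)$, so by integrability this derivative preserves the sections of $\cH^{0,1}$. Thus $\ell_p^*\cH^{0,1}$ is a holomorphic subbundle of $\bH\times\cD_p^{\bC}$, which is the first claim.

Take $J_*=(J_{-1})_p$. Then $\phi(-1)=0$ and $\|\phi\|<1$, so $\|\phi(s)\|\leq(|s|-1)/(|s|+1)$ by the Schwarz lemma. Now apply \eqref{distortion}.
\end{proof}

\section{Periodicity of the Reeb flow}

\begin{theo}\label{periodic}
If a Monge-Amp\`ere exhaustion has an analytic singularity, then $\rho_T=\operatorname{Id}_S$ for some $T>0$.
\end{theo}

The proof occupies this section. It uses three results of pluripotential theory.
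\begin{itemize}
\item[(P1)] (\cite{Be}, Thm.~1.1.) Let $L$ be a big line bundle on a projective manifold $W$, $\alpha$ a smooth closed $(1,1)$-form in $2\pi c_1(L)$, and $F\in C^\infty(W)$. The upper envelope of the $\alpha$-plurisubharmonic functions $v'\leq F$ is locally $C^{1,1}$ off the augmented base locus $\mathbb B_+(L)$.
\item[(P2)] (\cite{BT}.) Monge-Amp\`ere measures of locally bounded plurisubharmonic functions put no mass on pluripolar sets.
\item[(P3)] (\cite{De2}, Ch.~III, \S\S3--4.) Let $u_1,\dots,u_n$ be plurisubharmonic, with $u_2,\dots,u_n$ locally bounded and $u_1$ locally bounded off a complex hypersurface. Then $dd^cu_1\wedge\dots\wedge dd^cu_n$ is well defined, and weakly continuous along decreasing sequences of its arguments.
\end{itemize}

\subsection{A projective model}
Replacing $\tau$ by a power only rescales the time of the Reeb flow. So we may assume $u=\log|f|+O(1)$, where $f=(f_j)$. We may also replace $(X,\tau)$ by $(\{\tau<\varepsilon\},\tau/\varepsilon)$.

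Isolated singularities are algebraic (\cite{Ar2}, Thm.~3.8, and \cite{Ar1}, Cor.~1.6). We may therefore assume that $X$ is an open subset of a normal irreducible projective variety $V$. After resolving its other singularities, $V\setminus\{x_o\}$ is smooth. We also assume that $X$ lies in an affine chart of the ambient projective space, with coordinates $z$ centered at $x_o$. If $x_o$ is a smooth point, one can take $V=\bC P^n$. The $f_j$ generate an ideal of finite colength, which we regard as an ideal sheaf $\mathfrak a\subset\cO_V$ cosupported at $x_o$.

Let $h$ be a regularized maximum of $0$ and $\frac12\log(1+|z|^2)-\varepsilon$. It is the weight of a smooth semipositive metric on $\cO_V(1)$. It vanishes near $x_o$, and its curvature is the Fubini-Study form outside a ball $B$ around $x_o$. For small $\varepsilon$ we have $V\cap\overline B\subset X$. Let $\chi$ be a cut-off function with compact support in $X$ and equal to $1$ near $V\cap\overline B$. For a large integer $d$:
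\begin{itemize}
\item[--] $\psi=d\cdot h+\chi u$ is a plurisubharmonic weight on $\cO_V(d)$;
\item[--] a basis $\sigma=(\sigma_j)$ of $H^0(V,\cO_V(d)\otimes\mathfrak a)$ generates this sheaf and embeds the blow up of $\mathfrak a$ in a projective space.
\end{itemize}
Shrinking $X$ again and adding a constant to $\psi$, we have $\psi=u$ on $X$.

Let $\beta:W\to V$ be a projective log resolution of $\mathfrak a$ that is an isomorphism over $V\setminus\{x_o\}$. Thus $\mathfrak a\,\cO_W=\cO_W(-D)$, where $D=\sum m_iD_i$ has simple normal crossing support $|D|=\beta^{-1}(x_o)$. The map $\kappa=[\sigma]$ is holomorphic on $W$, and $dd^c\log|\sigma|$ extends from $W\setminus|D|$ to a smooth form $\alpha\in2\pi c_1(L)$, where $L=\kappa^*\cO(1)$. The function
$$v=\psi-\log|\sigma|$$
is smooth, bounded and $\alpha$-plurisubharmonic on $W\setminus|D|$. So it extends to a bounded $\alpha$-plurisubharmonic function on $W$. On $X^*$ we have
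\begin{equation}\label{onX}
\alpha+dd^cv=\omega,\qquad|\sigma|\asymp e^u.
\end{equation}

Let $W'$ be the normalized blow up of $\mathfrak a$, and let $\Sigma_0\subset|D|$ be the exceptional locus of $W\to W'$. Its image in $W'$ has codimension at least $2$, and $\kappa$ factors through a finite map on $W'$. Since $L$ is the pull back of an ample bundle on $W'$, it is big and $\mathbb B_+(L)=\Sigma_0$ (\cite{BBP}, Prop.~2.3). We set $\Sigma=\Sigma_0\cup\operatorname{Sing}|D|$.

\begin{lem}\label{C11}
The function $v$ is locally $C^{1,1}$ on $W\setminus\Sigma_0$.
\end{lem}

\begin{proof}
Let $0\leq\chi'\leq1$ be a cut-off function equal to $1$ near $|D|$ and supported in $\beta^{-1}(\{u<-1\})$. Then $F=(1-\chi')v+\chi'\sup v$ is smooth and $v\leq F$. By (P1) it suffices to prove that every $\alpha$-plurisubharmonic function $v'\leq F$ satisfies $v'\leq v$.

By \eqref{onX}, $dd^c(v'-v)\geq-\omega$ on $X^*$. Since $\ell_p^*\omega=0$, the function $(v'-v)\circ\ell_p$ is subharmonic on $\bH$ or identically $-\infty$. It is bounded above, and it is non-positive where $\operatorname{Re}w\geq-1$. By the Phragm\'en-Lindel\"of principle it is non-positive on $\bH$. Hence $v'\leq v$ off $|D|$, and so everywhere.
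\end{proof}

\subsection{The return estimate}
Let $T=2\pi\operatorname{lcm}(m_i)$, and let $\dist$ be the distance of the fixed metric $g_{-1}$ on $S$.

\begin{lem}\label{return}
For every $q\in|D|\setminus\Sigma$ there are a neighborhood $U'\subset W$ and a constant $C$ such that
$$\dist(p,\rho_T(p))\leq C|s|^{-1/2}\qquad\text{whenever }(p,s)\in U'\cap X^*.$$
\end{lem}

\begin{proof}
The point $q$ is isolated in its $\kappa$-fiber. So there is a coordinate polydisc $U\Subset\beta^{-1}(X)\setminus\Sigma$, centered at $q$, with $\kappa(q)\notin\kappa(\partial U)$. We choose the coordinates $(\xi,y)\in\bC\times\bC^{n-1}$ so that $D$ is the divisor of $\xi^m$, where $m$ is one of the $m_i$. By Lemma \ref{C11},
$$u=m\log|\xi|+v_o\qquad\text{with }v_o\in C^{1,1}(\overline U).$$
Consequently
\begin{equation}\label{upper}
ds^2+g_s\leq C\left(|d\xi/\xi|^2+|dy|^2\right)\qquad\text{on }U\cap X^*.
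\end{equation}

All constants below are independent of $(p,s)$. By \eqref{onX}, the norm of the holomorphic map $w\mapsto e^{-w}\sigma(\ell_p(w))$ is bounded above and below on $\bH$. By Cauchy's estimates, for $\varepsilon\leq\frac12$ the map $\kappa\circ\ell_p$ sends the disc $\Omega=\{|w-s|<\varepsilon|s|\}$ to a set of diameter at most $C\varepsilon$. Fix $\varepsilon$ and $U'\Subset U$ so small that this set misses $\kappa(\partial U)$ whenever $(p,s)\in U'$. Then $\ell_p(\Omega)\subset U$, by connectedness. Shrinking $U'$, we may also assume that $|s|$ is as large as we wish.

On $\Omega$ the map $y\circ\ell_p$ is bounded, and the holomorphic function $\log(\xi\circ\ell_p)-w/m$ has bounded real part $-v_o\circ\ell_p/m$. Hence both have derivative $O(1/|s|)$ on the segment from $s$ to $s+iT$. Since $T/m\in2\pi\bZ$, the coordinates $(\xi,y)$ of $(p,s)$ and $(\xi',y')$ of $(\rho_T(p),s)$ satisfy
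$$\xi'=\xi\,e^{O(1/|s|)},\qquad y'=y+O(1/|s|).$$
By \eqref{upper}, these two points are joined in $U\cap X^*$ by a path of $\gamma$-length $O(1/|s|)$. Along it $|u-s|\leq1$. By Lemma \ref{schwarz}, its projection to $S$ has $g_{-1}$-length at most $(|s|+1)^{1/2}\,O(1/|s|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
On $\beta^{-1}(X)$ put $\Theta=\alpha+dd^cv$, so that $dd^cu=\Theta+2\pi[D]$. Consider the measures
$$\nu_s=dd^c\max(u,s)\wedge\Theta^{n-1}.$$
They vanish near $|D|$. Elsewhere $\Theta=\omega$ and $\omega^n=0$, so $\nu_s$ is the contact volume $\theta\wedge(d\theta)^{n-1}$ carried by $S\times\{s\}$. By (P3), as $s\to-\infty$ the $\nu_s$ converge weakly to
$$\nu=dd^cu\wedge\Theta^{n-1}=\Theta^n+2\pi\sum m_i\,(\Theta|_{D_i})^{n-1}.$$
The second equality follows by regularizing the local potentials of $\Theta$.

We claim that $\nu(\Sigma)=0$. By (P2), $\Theta^n$ puts no mass on $\Sigma$, and neither does $(\Theta|_{D_i})^{n-1}$ if $D_i\not\subset\Sigma$. If $D_i\subset\Sigma$, then $D_i\subset\Sigma_0$ and $\dim\kappa(D_i)<n-1$. In that case $(\Theta|_{D_i})^{n-1}$ has total mass $\int_{D_i}\alpha^{n-1}=0$. This proves the claim.

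Suppose that $\rho_T\neq\operatorname{Id}$. Then for some $\varepsilon>0$ the open set $P=\{p:\dist(p,\rho_T(p))>\varepsilon\}$ has contact volume $c>0$. Let $K$ be any compact neighborhood of $\Sigma$ in $\beta^{-1}(X)$. Cover $|D|\setminus\operatorname{int}K$ by finitely many neighborhoods as in Lemma \ref{return}. For $s\ll0$ the set $P\times\{s\}$ misses all of them, and so it lies in $K$. Hence $\nu(K)\geq\limsup\nu_s(K)\geq c$. Since $K$ is arbitrary, $\nu(\Sigma)\geq c$, a contradiction.
\end{proof}

\section{Circular representations}

We call $\tau$ {\it normalized} if its Reeb flow is periodic with least period $2\pi$. Passing from $\tau$ to $\tau^\lambda$ multiplies periods by $\lambda$. So an exhaustion with periodic flow has exactly one normalized power. In this section $\tau$ is normalized, and $\rho$ is an effective action of $S^1$ with finite isotropy groups.

\subsection{The blow up and the cone at the center}\label{blowup}
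For $\zeta=e^{s+it}\in\Delta\setminus\{0\}$, the structure $J^\zeta=\rho_t^*J_s$ on $\cD$ is well defined. By Lemma \ref{schwarz} its deformation tensor is holomorphic in $\zeta$ and bounded, so it extends across $\zeta=0$. Cauchy's formula shows that the extension is smooth on $S\times\Delta$ and has norm less than $1$ at $\zeta=0$ too. We obtain a smooth family of compatible structures
$$J^\zeta,\quad\zeta\in\Delta,\qquad\text{with}\quad\rho_t^*J^\zeta=J^{e^{it}\zeta}.$$
In particular $J^0$ is $\rho$-invariant.

Let $N^*$ be $S\times\bR$ with the almost complex structure that equals $J^0$ on $\cD$ and sends $\partial/\partial s$ to $R$. It is integrable, being the $C^\infty$ limit of the pull backs of $J$ under the translations $s\mapsto s+b$, $b\to-\infty$. The group $\bC^*$ acts holomorphically on $N^*$ by $e^{b+it}\cdot(p,s)=(\rho_t(p),s+b)$.

Next, let $\wt X$ be the quotient of $S\times\Delta$ by the relation $(p,e^{it}\zeta)\sim(\rho_t(p),\zeta)$, and let $E=\{\zeta=0\}=N^*/\bC^*$. Define $\pi:\wt X\to X$ by
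$$\pi[p,e^{s+it}]=(\rho_t(p),s),\qquad\pi(E)=x_o.$$
If $Q\subset S$ is a slice at a point with isotropy group $\Gamma$, then $Q\times\Delta$ is an orbifold chart of $\wt X$ with group $\Gamma$. Where $\zeta\neq0$, the $(0,1)$-space of $\pi^*J$ in this chart is spanned by
\begin{equation}\label{chart}
\frac{\partial}{\partial\bar\zeta}\qquad\text{and}\qquad Y-i\theta(Y)\,\zeta\frac{\partial}{\partial\zeta},
\end{equation}
where $Y\in T^{\bC}Q$ is such that $Y-\theta(Y)R$ is of type $(0,1)$ for $J^\zeta$. This formula extends $\pi^*J$ smoothly to $Q\times\Delta$, and the extension is integrable by continuity. The submanifold $Q\times\{0\}$ is a complex hypersurface, and the discs $\{q\}\times\Delta$ are holomorphic. Hence any local holomorphic defining function $x$ of $Q\times\{0\}$ is the product of $\zeta$ and a smooth non-vanishing function.

Thus $\wt X$ is a complex orbifold, and in particular a normal complex space. The map $\pi$ is proper, holomorphic by Riemann's extension theorem, and biholomorphic off $E$. The function $\tau\circ\pi=|\zeta|^2$ is smooth. Notice that the constructions of $N^*$ and $\wt X$ use only $X^*$ and $u$.

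For $k\geq0$ let $\cI_k\subset\cO_{\wt X}$ be the coherent ideal of functions that are $O(|\zeta|^k)$, that is, divisible by $x^k$ in the charts. Let $\cL_k$ be the sheaf on $E$ of holomorphic functions on $N^*$ that are homogeneous of degree $k$. For a section $F$ of $\cI_k$, the limit
$$\ini_kF(p,s)=\lim_{b\to-\infty}e^{-kb}F(p,s+b)$$
exists in $C^\infty_{\rm loc}$ and is a section of $\cL_k$. This gives an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cI_{k+1}\longrightarrow\cI_k\longrightarrow\cL_k\longrightarrow0.
\end{equation}
To see surjectivity, write a local section of $\cL_k$ in a chart as $(\ini_1x)^kf$, with $f$ holomorphic on $Q\times\{0\}$. Then extend $f$ holomorphically and average $x^kf$ over $\Gamma$.

Fix a common multiple $l$ of the orders of the isotropy groups. Then $\cI_l$ is invertible and $\cI_{k+l}=\cI_k\otimes\cI_l$. Its restriction $\cL_l$ to $E$ has a metric with positive curvature $l\,d\theta$, so it is ample (\cite{Ba}). We use two standard consequences. First, the graded domain
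$$A=\bigoplus_{k\geq0}A_k,\qquad A_k=H^0(E,\cL_k),$$
is finitely generated, and $N^*$ is the complement of the vertex in the affine cone $N=\Spec A$ (\cite{Dz}). Second, $\cI_l$ is $\pi$-ample over a neighborhood of $x_o$. So the relative Serre vanishing theorem (\cite{Nk}, \S1; \cite{BS}, Ch.~IV) gives
\begin{equation}\label{serre}
(R^1\pi_*\cI_k)_{x_o}=0\qquad\text{for }k\gg0.
\end{equation}

For $0\neq F\in\cO_{X,x_o}=(\pi_*\cO_{\wt X})_{x_o}$, let $\ord F$ be the largest $k$ with $F=O(\tau^{k/2})$, and put $\ini F=\ini_kF$. Since $N^*$ is connected, $\ord F$ is the vanishing order of $F$ along $Q\times\{0\}$ in any chart. The graded ring $G$ of the valuation $\ord$ is a subring of $A$. By \eqref{exact} and \eqref{serre},
\begin{equation}\label{GA}
G_k=A_k\qquad\text{for }k\gg0.
\end{equation}
Hence $G$ is finitely generated, and the complement of the vertex in $\Spec G$ is again $N^*$.

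\begin{prop}\label{converse}
A Monge-Amp\`ere exhaustion has an analytic singularity if and only if its Reeb flow is periodic. In this case its normalized power is smooth on the orbifold $\wt X$.
\end{prop}

\begin{proof}
Only the ``if'' part remains, and we may take $\tau$ normalized. For a large multiple $k$ of $l$, the elements of a basis of $A_k$ have no common zero on $N^*$. By \eqref{GA} they are the initial terms of germs $f_j$. Then $\sum|f_j|^2\asymp\tau^k$.
\end{proof}

\subsection{Smooth centers}
We now show that $X$ is smooth exactly when the cone $N$ is. The first implication is an analytic counterpart of the blow down criterion of \cite{ADI}.

\begin{lem}\label{blowdown}
Suppose that $A=\bC[y_1,\dots,y_n]$, with $y_j$ homogeneous of degree $a_j$. Then $x_o$ is a smooth point, and there are coordinates $z_j$ at $x_o$ with $\ini z_j=y_j$.
\end{lem}

\begin{proof}
Here $E$ is a weighted projective space and $\cL_k=\cO_E(k)$, so $H^1(E,\cL_k)=0$ for $k\geq0$ (\cite{Do}, \S1.4). By \eqref{exact} and descending induction, \eqref{serre} holds for all $k\geq0$. Hence $G=A$, and we can choose germs $z_j$ with $\ini z_j=y_j$.

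The map $y:N^*\to\bC^n\setminus\{0\}$ is an equivariant biholomorphism, and $e^{-a_js}z_j(\cdot,s)\to y_j(\cdot,0)$ uniformly on $S$ as $s\to-\infty$. So for $s\ll0$ the restriction of $z$ to $S\times\{s\}$ has no zeros, and it is homotopic in $\bC^n\setminus\{0\}$ to $y(\cdot,0)$, which has degree one. Therefore $z:(X,x_o)\to(\bC^n,0)$ is a finite map of degree one. Since its source is irreducible and its target is normal, it is an isomorphism.
\end{proof}

\begin{theo}\label{polynomial}
If $x_o$ is a smooth point, then $A$ is a polynomial ring in $n$ homogeneous generators of coprime positive degrees.
\end{theo}

\begin{proof}
Let $r$ be the largest order of an isotropy group of $\rho$.

{\it Step 1. If $\delta\neq0$ is a derivation of $G$ of degree $-k<0$, then $k\leq r$.}

Having negative degree, $\delta$ is locally nilpotent. Let $h_j$ be finitely many non-zero homogeneous generators of $G$, of degrees $d_j>0$. Let $e_j$ be the largest integer with $\delta^{e_j}h_j\neq0$. Then $ke_j\leq d_j$ and some $e_j$ is positive, so
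$$0<\lambda:=\max_j\,e_j/d_j\leq1/k.$$
Choose $q\in N^*$ at which none of the $\delta^{e_j}h_j$ vanishes. The ring homomorphism
$$G\longrightarrow\bC[t],\qquad h\longmapsto\sum_i(\delta^ih)(q)\,\frac{t^i}{i!},$$
sends $G_d$ to polynomials of degree at most $\lambda d$. For $h\in G_d$ let $\chi(h)$ be the coefficient of $t^{\lambda d}$ in the image of $h$, taken to be $0$ if $\lambda d\notin\bZ$. By the degree bound, $\chi$ extends to an algebra homomorphism $G\to\bC$. It does not vanish on a generator with $e_j/d_j=\lambda$. Hence it is the evaluation at a point $q'\in N^*$.

Since $G_d$ vanishes at $q'$ unless $\lambda d\in\bZ$, the element $e^{2\pi i\lambda}\in\bC^*$ fixes $q'$. Its order is then at most $r$. This gives $\lambda\geq1/r$, and so $k\leq r$.

{\it Step 2. Some derivation of $G$ of negative degree takes the value $1$.}

Let $\partial_1,\dots,\partial_n$ be the coordinate vector fields of a chart of $X$ centered at $x_o$. By Cramer's rule they lift to meromorphic fields on $Q\times\Delta$ near $\zeta=0$, with poles only on $Q\times\{0\}$. Hence
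$$k_j=\sup\{\,\ord F-\ord\partial_jF\ :\ F\in\cO_{X,x_o},\ \partial_jF\neq0\,\}$$
is finite. Taking for $F$ the $j$-th coordinate shows that $k_j>0$. So $\partial_j$ induces a non-zero derivation $\delta_j$ of $G$ of degree $-k_j$, and $k_j\leq r$ by Step 1.

Let $p\in S$ have isotropy of order $r$. By \eqref{GA}, for a large multiple $k$ of $l$ there is a germ $F$ with $\ord F=k$ and $\ini F(p,0)\neq0$. The disc $\zeta\mapsto\pi[p,\zeta]$ is invariant under the $r$-th roots of unity. So it has the form $c(\zeta^r)$ for a holomorphic arc $c$ through $x_o$, and $F\circ c$ vanishes to order exactly $k/r$. Thus the ordinary multiplicity $m$ of $F$ at $x_o$ satisfies $1\leq m\leq k/r$.

There are then a partial derivative $H$ of $F$ of order $m-1$ and an index $j$ such that $\partial_jH(x_o)\neq0$. Each differentiation lowers $\ord$ by at most $r$, so
$$r\geq k_j\geq\ord H\geq k-(m-1)r\geq r.$$
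Therefore $k_j=\ord H$, and $\delta_j(\ini H)$ is the non-zero constant $\partial_jH(x_o)$.

{\it Step 3.} The automorphism $\exp\delta_j$ of $G$ adds a non-zero constant to $\ini H$. So it moves the vertex of $\Spec G$ to a point of the manifold $N^*$, and the vertex is smooth. A minimal system of homogeneous generators of $G$ therefore has $n$ elements, and $G$ is a polynomial ring. Then $N^*=\bC^n\setminus\{0\}$, and $A=G$ by Hartogs' theorem. The degrees are coprime because the action is effective.
\end{proof}

\subsection{Indicatrices and regularity at the center}
A {\it weight} is an $n$-tuple $a=(a_1\leq\dots\leq a_n)$ of positive integers with greatest common divisor $1$. It defines the action $\zeta\cdot y=(\zeta^{a_1}y_1,\dots,\zeta^{a_n}y_n)$. The {\it weighted blow up} of $\bC^n$ is the quotient of $(\bC^n\setminus\{0\})\times\bC$ by $(y,\xi)\sim(\lambda\cdot y,\lambda^{-1}\xi)$, $\lambda\in\bC^*$, with projection $[y,\xi]\mapsto\xi\cdot y$.

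A {\it Minkowski function of weight $a$} is a smooth positive function $\mu$ on $\bC^n\setminus\{0\}$ such that
$$\mu(\zeta\cdot y)=|\zeta|\,\mu(y),\qquad dd^c\mu^2>0.$$
We put $\mu(0)=0$ and $I_\mu=\{\mu<1\}$. Homogeneity implies that the orbits of $\bC^*$ are tangent to the kernel of $dd^c\log\mu$. So the second condition means that $\partial I_\mu$ is strongly pseudoconvex, and $\mu^2$ is a normalized Monge-Amp\`ere exhaustion of $I_\mu$ whose fields $Z$, $R$ generate the action. We write $\mu_a$ for the Minkowski function of weight $a$ with $I_{\mu_a}=B^n$.

\begin{theo}\label{regularity}
Let $\tau$ be a normalized Monge-Amp\`ere exhaustion of a complex manifold $M$. Then there are a weight $a$, a Minkowski function $\mu$ of weight $a$, and coordinates $z$ at $x_o$ with the following properties.
\begin{itemize}
\item[i)] In these coordinates, $|\xi|^{-2}\tau(\xi\cdot y)$ extends smoothly across $\xi=0$ for $y\neq0$, with value $\mu(y)^2$. In particular $\tau\asymp\sum|z_j|^{2/a_j}$.
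\item[ii)] $\pi:\wt M\to M$ is the weighted blow up of $x_o$ in these coordinates.
\end{itemize}
\end{theo}

\begin{proof}
Take $y_j$ and $z_j$ from Theorem \ref{polynomial} and Lemma \ref{blowdown}, and identify $N^*$ with $\bC^n\setminus\{0\}$ by means of $y$. On $N^*$ we have $d^cs=\theta$, so $\mu=e^s$ is a Minkowski function.

We can write $z(\pi[p,\zeta])=\zeta\cdot\eta(p,\zeta)$, where $\eta$ is smooth near $S\times\{0\}$ and $\eta(p,0)=y(p,0)$. Consider the map
$$(p,b,\zeta)\longmapsto(y,\xi)=\left(e^b\cdot\eta(p,\zeta),\ e^{-b}\zeta\right),\qquad b\in\bR.$$
On $\{\zeta=0\}$ it is the identification $N^*=\bC^n\setminus\{0\}$, and its differential is invertible there. So it is a diffeomorphism between neighborhoods of $\{\zeta=0\}$ and $\{\xi=0\}$. It satisfies $\xi\cdot y=z(\pi[p,\zeta])$ and $|\xi|^{-2}\tau(\xi\cdot y)=e^{2b}$, which gives i).

The map is equivariant for the actions of $\bC^*$ whose quotients are $\wt M$ and the weighted blow up. So it induces a diffeomorphism between these orbifolds near their exceptional divisors. This diffeomorphism commutes with the projections to $M$, and is therefore holomorphic. This gives ii).
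\end{proof}

Following the terminology of \cite{PS}, we call $I_\mu$ the {\it indicatrix} of $(M,\tau)$. Both $I_\mu\setminus\{0\}$ and $M^*$ are identified with $S\times(-\infty,0)$. The resulting homeomorphism
$$\Psi:I_\mu\longrightarrow M,\qquad\tau\circ\Psi=\mu^2,$$
is the {\it circular representation}. It preserves $\theta$, $Z$ and $R$. It lifts to a diffeomorphism of the weighted blow ups, since both are $(S\times\Delta)/S^1$.

\section{Normal forms}

\subsection{Weighted complex structures of Lempert type}

\begin{definition}
Let $\mu$ be a Minkowski function of weight $a$, and let $\cZ$, $\cH$, $\omega$ be determined by $(J_o,\mu^2)$. An integrable complex structure $J$ on $I_\mu\setminus\{0\}$ is {\it of Lempert type} if
$$J|_{\cZ}=J_o|_{\cZ},\qquad J\cH=\cH,\qquad\omega(Y,JY)>0\quad\text{for }0\neq Y\in\cH.$$
\end{definition}

The form $d^c\log\mu$ is the same for $J$ and for $J_o$. Hence so are $\omega$, $Z$ and $R$, and \S\ref{flow} and the constructions of $N^*$ and $\wt X$ apply to $(J,\log\mu)$. In particular, $J$ extends smoothly to the weighted blow up $\wt I_\mu$, and it has a limit structure on $N^*=\bC^n\setminus\{0\}$. We call $J$ {\it reduced} if this limit is $J_o$. By construction, the pull back of the complex structure of $M$ by the circular representation is reduced and of Lempert type.

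Two structures of Lempert type are {\it L-isotopic} if they are joined by a family of such structures that is smooth on $\wt I_\mu\times[0,1]$.

\begin{definition}
A {\it normalizing map of weight $a$} for $(M,J,\tau)$ is a homeomorphism $\Phi:M\to B^n$ with $\tau=\mu_a^2\circ\Phi$, which lifts to a diffeomorphism of weighted blow ups, and for which $\Phi_*J$ is of Lempert type and L-isotopic to $J_o$. We then call $(B^n,\Phi_*J,\mu_a^2)$ a {\it normal form} of $(M,J,\tau)$.
\end{definition}

For $a=(1,\dots,1)$ these are the normalizing maps and normal forms of \cite{PS}.

\subsection{Existence and uniqueness of normalizing maps}

\begin{theo}\label{main}
Let $\tau$ be a Monge-Amp\`ere exhaustion of a complex manifold $M$. Some power of $\tau$ admits a normalizing map if and only if $\tau$ has an analytic singularity. In this case:
\begin{itemize}
\item[i)] the power and the weight $a$ are unique, and if $\tau\asymp|z|^2$ they are $\tau$ itself and $(1,\dots,1)$;
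\item[ii)] two normalizing maps differ by the equivariant extension of a diffeomorphism of $S^{2n-1}$ preserving $d^c\log\mu_a$, and they coincide if and only if they induce the same map between the normal bundles of the exceptional divisors;
\item[iii)] if $M$ is a smoothly bounded, relatively compact domain and $\tau$ is smooth with $dd^c\tau>0$ up to $\partial M$, every normalizing map extends smoothly to $\partial M$.
\end{itemize}
\end{theo}

\begin{proof}
A normalizing map preserves $u$ and $\theta$, and so it conjugates the Reeb flows. Hence a power of $\tau$ that admits one is normalized. This proves the uniqueness of the power and, by Proposition \ref{converse}, the necessity of an analytic singularity.

Conversely, let $\tau$ have an analytic singularity. By Theorem \ref{periodic} we may take it normalized. Let $\Psi:I_\mu\to M$ be its circular representation, and put $J'=\Psi^*J$. For $0\leq t\leq1$, the function $\mu^{(t)}=\mu_a^{1-t}\mu^t$ is a Minkowski function of weight $a$. The forms
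$$\theta_t=d^c\log\mu^{(t)}=(1-t)\theta_0+t\theta_1$$
descend to contact forms on the sphere $(\bC^n\setminus\{0\})/\bR_+$, all with Reeb field $R$. Since $\theta_1-\theta_0$ vanishes on $R$, there is a unique field $Y_t\in\ker\theta_t$ with $\iota_{Y_t}d\theta_t=\theta_0-\theta_1$. Its flow $F_t$ satisfies $\frac{d}{dt}F_t^*\theta_t=0$, so that $F_t^*\theta_t=\theta_0$.

Lift $F_t$ to $\bC^n\setminus\{0\}$ by requiring $\mu^{(t)}\circ F_t=\mu_a$. The lift is $\bC^*$-equivariant and extends to a diffeomorphism of the weighted blow up. It pulls back structures of Lempert type for $\mu^{(t)}$ to structures of Lempert type for $\mu_a$.

Put $\Phi=(\Psi\circ F_1)^{-1}$. Then $\tau=\mu_a^2\circ\Phi$, and $\Phi_*J=F_1^*J'$ is of Lempert type. The family $F_t^*J_o$ is an L-isotopy from $J_o$ to $F_1^*J_o$. The pull back of $J'$ under $y\mapsto t\cdot y$, $0<t\leq1$, corresponds to the family $J^{t\zeta}$. By \eqref{chart} it extends smoothly to $t=0$, where it equals $J_o$ because $J'$ is reduced. Thus $F_1^*J_o$ is L-isotopic to $F_1^*J'$, and $\Phi$ is a normalizing map.

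i) The subgroup of order $m$ of $S^1$ fixes in $S$ a sphere of dimension $2\,\#\{j:m\mid a_j\}-1$. These numbers determine $a$. If $\tau\asymp|z|^2$ and $\tau^\lambda$ is normalized, Theorem \ref{regularity} gives $|z|^{2\lambda}\asymp\sum|z_j|^{2/a_j}$. So all the $a_j$ equal $1/\lambda$. Being coprime, they equal $1$, and $\lambda=1$.

ii) If $\Phi$ and $\Phi'$ are normalizing maps, $\Phi'\circ\Phi^{-1}$ preserves $u$ and $\theta$, and hence $Z$ and $R$. On the blow up it therefore has the form $[p,\zeta]\mapsto[F(p),\zeta]$, with $F^*\theta=\theta$. The same formula gives the induced map of the normal bundle $(S\times\bC)/S^1$, which therefore determines it.

iii) Under these assumptions $Z$ is smooth up to $\partial M=\{u=0\}$ and transverse to it. So its flow identifies $\overline M\setminus\{x_o\}$ with $S\times(-\infty,0]$. In this description a normalizing map has the form $(p,s)\mapsto(F(p),s)$.
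\end{proof}

\section{The moduli space and Bland-Duchamp invariants}

The normal form on the ball is unique up to an infinite dimensional group. On the indicatrix only a finite dimensional ambiguity remains. Let $\mathcal G_a$ be the group of biholomorphisms of $\bC^n$ that commute with the action of weight $a$. The $j$-th component of such a map is a weighted homogeneous polynomial of degree $a_j$. Let $\mathcal P_a$ be the set of pairs $(\mu,J)$, where $\mu$ is a Minkowski function of weight $a$ and $J$ is a reduced structure of Lempert type on $I_\mu$.

\begin{theo}\label{moduli}
Consider the pairs $(M,\tau)$ formed by an $n$-dimensional complex manifold and a Monge-Amp\`ere exhaustion with analytic singularity, up to biholomorphisms and powers of $\tau$. The circular representation induces a bijection from the set of their equivalence classes onto
$$\bigsqcup_a\ \mathcal P_a/\mathcal G_a.$$
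\end{theo}

\begin{proof}
We take all exhaustions normalized. An isomorphism between two pairs induces a biholomorphism
$$F:(I_\mu\setminus\{0\},J)\longrightarrow(I_{\mu'}\setminus\{0\},J'),\qquad\mu'\circ F=\mu.$$
It preserves $u$ and $\theta$, so $F(p,s)=(F_o(p),s)$ with $F_o^*\theta'=\theta$ and $F_o^*J'_s=J_s$. Let $s\to-\infty$. Since $J$ and $J'$ are reduced, the same formula defines an equivariant $J_o$-biholomorphism of $\bC^n\setminus\{0\}$. It extends across $0$ by Hartogs' theorem. Thus $a=a'$ and $F\in\mathcal G_a$, and the map is well defined.

If two elements of $\mathcal P_a$ are related by $\mathcal G_a$, the corresponding manifolds are biholomorphic off their centers by a map that preserves the exhaustions. This map extends across the centers by Riemann's theorem. So the map of the statement is injective.

For surjectivity, let $(\mu,J)\in\mathcal P_a$. On the normal complex space $(\wt I_\mu,J)$, the exhaustion $-\log(1-\mu^2)$ is plurisubharmonic, and strictly so off the connected compact divisor $E$. By \cite{Na} this space is holomorphically convex. Its Remmert reduction is a normal Stein space $X$, obtained by collapsing $E$ to a point. The function $\mu^2$ is a normalized Monge-Amp\`ere exhaustion of $X$, and it has an analytic singularity by Proposition \ref{converse}. Since $J$ is reduced, the cone of $X$ is $\bC^n$ with the action of weight $a$. By Lemma \ref{blowdown}, $X$ is a manifold, and its circular representation gives back $(\mu,J)$.
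\end{proof}

A reduced structure is determined by the deformation tensor of $J^\zeta$ relative to $J^0=J_o$. This tensor has an expansion
\begin{equation}\label{series}
\phi(p,\zeta)=\sum_{k\geq1}\phi_k(p)\,\zeta^k,\qquad\rho_t^*\phi_k=e^{ikt}\phi_k.
\end{equation}
The $\phi_k$ are the weighted analogues of the Bland-Duchamp invariants of \cite{BD,PS}. When $n=2$, the bundle $\cH^{0,1}$ has rank one and integrability amounts to the holomorphicity in Lemma \ref{schwarz}. In that case every smooth tensor on $S\times\Delta$ of the form \eqref{series} with $\|\phi\|<1$ occurs, for every $a$ and $\mu$.

\begin{rem}
The same proof classifies the exhaustions with analytic singularity on normal spaces. One replaces $\bC^n$ by any normal affine cone $N$, smooth off its vertex, with an effective $\bC^*$-action of positive weights, and $\mathcal G_a$ by the equivariant isomorphisms. By Lemma \ref{blowdown} and Theorem \ref{polynomial}, the space is smooth if and only if $N$ is.
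\end{rem}

\section{Miscellaneous results}

\subsection{Pluricomplex Green functions}

\begin{cor}\label{automatic}
A complex manifold with a Monge-Amp\`ere exhaustion such that $\tau\asymp|z|^2$ at the center is of circular type. In particular, let $g$ be the pluricomplex Green function with pole $x_o$ of a bounded hyperconvex domain $\Omega\subset\bC^n$. If $e^{2g}$ is smooth and strictly plurisubharmonic on a punctured neighborhood of $x_o$, then $g-\log|z-x_o|$ extends smoothly across the exceptional divisor of the blow up at $x_o$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{main} i) and Theorem \ref{regularity}. By \cite{De1}, $e^{2g}$ is a continuous exhaustion of $\Omega$, with $g=\log|z-x_o|+O(1)$ and $(dd^cg)^n=0$ off $x_o$. So the same theorems apply to a small sublevel set of $g$.
\end{proof}

Green functions with a prescribed singularity $\log|f|$ exist for arbitrary germs $f_1,\dots,f_n$ with an isolated common zero (see \cite{PhS}). By Theorems \ref{periodic} and \ref{regularity}, the exponential of such a function can be smooth and strictly plurisubharmonic on a punctured neighborhood of the pole only if $|f|\asymp\sum|z_j|^{b_j}$ in some coordinates, with $b_j>0$.

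For instance, this excludes $f=(z_1z_2,\,z_1^3+z_2^3)$, whatever the domain. Indeed, in any coordinates, $|z_1|^{b_1}+|z_2|^{b_2}$ has one and the same order along all smooth arcs through $0$, except possibly those with one particular tangent. But $|f|$ has order $3$ on both axes and order $2$ on all other lines.

\subsection{A characterization of weighted circular domains}
The next result extends Thm.~6.9 of \cite{PS}. When $\tau\asymp|z|^2$, the condition on $F$ only says that $F$ fixes the center.

\begin{theo}
Let $\tau$ be a Monge-Amp\`ere exhaustion with analytic singularity on a complex manifold $M$. Up to a power of $\tau$, the pair $(M,\tau)$ is isomorphic to some $(I_\mu,\mu^2)$ with the standard complex structure if and only if, for some $0<c<c'\leq1$, there is a biholomorphism $F:\{\tau<c'\}\to\{\tau<c\}$ with $\tau\circ F\asymp\tau$ near $x_o$.
\end{theo}

\begin{proof}
Weighted dilations give the necessity. For the sufficiency, take $\tau$ normalized and put $b=\frac12\log(c'/c)$. The function $u\circ F-u+b$ is subharmonic and bounded above on each leaf of $\{\tau<c'\}$, and its upper limit at the boundary is at most $0$. So it is non-positive, by the Phragm\'en-Lindel\"of principle. The same argument for $F^{-1}$ gives $u\circ F=u-b$.

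Hence $F(p,s)=(F_o(p),s-b)$, with $F_o^*\theta=\theta$ and $F_o^*J_{s-b}=J_s$. In the limit, $F_o^*J^0=J^0$. With $\phi$ as in \eqref{series}, it follows that $\max_S\|\phi(\cdot,e^s)\|$ is invariant under $s\mapsto s-b$ for $s<\frac12\log c'$. It tends to $0$ as $s\to-\infty$, so it vanishes for these $s$. By holomorphicity $\phi\equiv0$, and the circular representation is a biholomorphism for $J_o$.
\end{proof}

\subsection{Exhaustions without a normal form}
Let $a_1,\dots,a_n$ be positive real numbers with $a_1/a_2$ irrational, and define $\mu$ by $\sum|z_j|^2\mu^{-2a_j}=1$. As for integer weights, $\mu^2$ is a Monge-Amp\`ere exhaustion of $B^n$. Near $0$ it lies between two powers of $|z|$. Its Reeb flow is $z\mapsto(e^{ia_jt}z_j)$, which is not periodic. So the analytic singularity in Theorems \ref{periodic} and \ref{main} cannot be replaced by two-sided power bounds. The classification of exhaustions with non-periodic flow is not addressed here.

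\end{document}
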